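\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.7cm,right=2.7cm,top=3cm,bottom=3cm]{geometry}
\newcommand{\R}{{\mathbb R}}
\newcommand{\e}{\varepsilon}
\newcommand{\U}{\mathcal U}
\newcommand{\K}{\mathcal K}
\newcommand{\Ss}{\mathcal S}
\newcommand{\Nn}{\mathcal N}
\newcommand{\T}{\mathbf T}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\step}[2]{\medskip\noindent\textbf{STEP #1} \emph{#2}\par\smallskip}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Generic a priori bounds above the critical exponent]{Generic a priori bounds for the $p$-Laplace operator above the critical exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

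\begin{abstract}
We study the positive solutions of the Dirichlet problem for
\[
-\Delta_p u=K(x)f(u)
\]
in a smooth bounded domain of $\R^N$, where $N-1\le p<N$ and $f(u)\sim u^q$ with an arbitrary supercritical exponent $q>p^*-1$. We prove that the a priori $L^\infty$ bound of Gidas and Spruck still holds for an open and dense set of coefficients $K$, and that for almost every $K$ there are only finitely many solutions. For every $K$, compactness can be lost only through finitely many radial point singularities. No assumption is made on the energy, on the Morse index or on the shape of the domain.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $\Omega\subset\R^N$, $N\ge2$, be a smooth bounded domain. We deal with the problem
\begin{equation}\label{P}
-\Delta_pu=K(x)f(u)\ \text{ in }\Omega,\qquad u>0\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,
\end{equation}
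where $K$ belongs to $\K=\{K\in C^2(\overline\Omega):\min K>0\}$. Throughout the paper
\begin{equation}\label{range}
p>1,\qquad N-1\le p<N,\qquad q>p^*-1,\qquad\text{where } p^*=\frac{Np}{N-p}.
\end{equation}
This includes the whole singular range $1<p<2$ in the plane, and the range $2\le p<3$ in $\R^3$. There is no upper bound on $q$. We assume that
\begin{equation}\label{f}
f\in C^1([0,\infty)),\qquad f>0\ \text{ in }(0,\infty),\qquad \lim_{t\to\infty}t^{1-q}f'(t)=q,
\end{equation}
and that either $f(0)>0$ or $f(t)=o(t^{p-1})$ as $t\to0$. The models are $t^q$ and $(1+t)^q$.

\begin{remark}
By a solution of \eqref{P} we mean a weak solution in $W^{1,p}_0(\Omega)\cap L^\infty(\Omega)$. It belongs to $C^{1,\alpha}(\overline\Omega)$ by \cite{Li}. The question is whether all these functions have a common bound.
\end{remark}

For subcritical exponents, a priori bounds go back to Gidas and Spruck \cite{GS} if $p=2$, and to \cite{SZ,Zo2} if $p\ne2$. At the critical exponent compactness is lost through bubbles. These were classified in \cite{CGS} for $p=2$. For $p\neq2$ they were classified in the energy space by Damascelli, Merch\'an, Montoro and Sciunzi \cite{DMMS}, V\'etois \cite{Ve} and Sciunzi \cite{Sc2}, with a priori estimates and blow-up analysis as a main motivation. Zhang \cite{Zh} has recently removed the energy assumption.

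Above the critical exponent the Liouville theorem behind the blow-up method is false. The a priori bound is false as well: for $p=2$ and $f(t)=(1+t)^q$, Joseph and Lundgren \cite{JL} found an unbounded branch of solutions in the ball. The compactness results that we know of in general domains need extra information on the solutions, such as a bound on the energy \cite{Pa} or on the Morse index \cite{FZ}. For $p\ne2$ there are two more difficulties. The monotonicity formula of \cite{Pa} is not available, and the linearized operator degenerates on the critical set of the solution.

Our main result says that, in the range \eqref{range}, the failure of the a priori bound is exceptional. Following \cite{HSY}, a Borel set $S\subset C^2(\overline\Omega)$ is called \emph{shy} if some compactly supported probability measure vanishes on all the translates of $S$. Subsets of such sets are also called shy. A countable union of shy sets is shy, and a shy set has empty interior. We say \emph{almost every} for ``outside a shy set''.

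\begin{theorem}\label{main}
Under the above assumptions the following hold.
\begin{itemize}
\item[$(i)$] There is a relatively closed, shy, nowhere dense set $\mathcal E\subset\K$ such that every $K_0\in\K\setminus\mathcal E$ has a neighborhood $\mathcal O$ and a constant $C$ with
\[
\|u\|_{L^\infty(\Omega)}\le C
\]
for all $K\in\mathcal O$ and all solutions $u$ of \eqref{P}.
\item[$(ii)$] For almost every $K\in\K$, problem \eqref{P} has finitely many solutions.
\end{itemize}
\end{theorem}

We also describe what happens for every coefficient. Set
\begin{equation}\label{exps}
\gamma=\frac p{q-p+1},\qquad \kappa=N-p-p\gamma=N-\gamma(q+1),\qquad \beta=\kappa+\gamma .
\end{equation}
By \eqref{range} we have $0<\kappa<1$. The function
\[
\U(x)=c_*|x|^{-\gamma},\qquad c_*=(\beta\gamma^{p-1})^{\gamma/p},
\]
solves $-\Delta_p\U=\U^q$. It takes the place of the bubbles.

\begin{theorem}\label{structure}
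Let $K_j\to K$ in $\K$ and let $u_j$ solve \eqref{P} with coefficient $K_j$. Then a subsequence converges strongly in $W^{1,p}_0(\Omega)\cap L^{q+1}(\Omega)$ to a positive weak solution $u$ of $-\Delta_pu=Kf(u)$. There is a finite set $\Sigma\subset\Omega$ such that the convergence holds in $C^1_{loc}(\overline\Omega\setminus\Sigma)$ and
\[
u(x)=(1+o(1))\,K(x_0)^{-\gamma/p}\,\U(x-x_0)\qquad\text{as }x\to x_0\in\Sigma .
\]
The set $\Sigma$ is empty if and only if the subsequence is bounded in $L^\infty(\Omega)$.
\end{theorem}

The set $\mathcal E$ cannot be dropped from Theorem \ref{main}, as the next result shows. For $p=2$, singular solutions of Gelfand type problems in perturbations of a ball were constructed in \cite{DD}.

\begin{theorem}\label{sharp}
Let $\Omega$ be star shaped and $f(t)=(1+t)^q$. Then $\mathcal E$ contains a constant $\lambda_*>0$, and the equation $-\Delta_pu=\lambda_*(1+u)^q$ has a weak solution as in Theorem \ref{structure} with $\Sigma\ne\emptyset$.
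\end{theorem}

\begin{remark}
We prove nothing for $p<N-1$. Theorem \ref{main} does not decide whether a given coefficient, for instance $K\equiv1$, is exceptional.
\end{remark}

Let us describe the proof and the ideas that it borrows. We first prove a Harnack inequality for the energy. Using the Pohozaev identity on well chosen spheres, together with a feedback estimate, is an idea from the theory of the Lane--Emden system, see \cite{So}. Here the spheres are selected by means of Wolff potentials.

Next we show that the blow-up at a singular point is radial. We slide the intervals that form the superlevel sets, as in Brock's continuous symmetrization \cite{Br}, with bounded speed as in \cite{CHVY}. Related arguments appear in \cite{XY} for the quasilinear Lane--Emden equation and in \cite{OA,Mi} for the Lane--Emden system. For $p=2$, symmetry results for supercritical exponents under decay assumptions go back to \cite{BVV,Zo1}.

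Finally we show that each singular point imposes one condition on $K$. In a smooth Fredholm setting one would conclude by transversality with negative index, see \cite{Jo}. That setting is not available here, and we replace it by a finite dimensional reduction which is only Lipschitz and which allows the singular points to move. For reductions near bounded solutions see \cite{CDV}.

\medskip
In Section \ref{est} we prove the universal estimates. Section \ref{sym} contains the symmetry result and the proof of Theorem \ref{structure}. The reduction is carried out in Section \ref{red}, and Theorems \ref{main} and \ref{sharp} are deduced in Section \ref{end}.

\section{Universal estimates}\label{est}
We begin with some known facts. We write $a(\xi)=|\xi|^{p-2}\xi$, so that
\begin{equation}\label{mono}
(a(\xi)-a(\tilde\xi))\cdot(\xi-\tilde\xi)\ge c\,(|\xi|+|\tilde\xi|)^{p-2}|\xi-\tilde\xi|^2 .
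\end{equation}

\begin{theorem}[Weak Harnack inequality \cite{Tr} and potential estimates \cite{KM}]
Let $v\ge0$ be a $p$-superharmonic function in $B_{3\rho}(y)$ with $-\Delta_pv=\mu$. Then
\begin{gather}
\rho^{-N}\int_{B_{2\rho}(y)}v^{p-1}\le C\Big(\inf_{B_\rho(y)}v\Big)^{p-1},\label{WH}\\
c\,\mathbf W(y,\rho)\le v(y)\le C\inf_{B_\rho(y)}v+C\,\mathbf W(y,2\rho),\label{KM}
\end{gather}
where $\mathbf W(y,\rho)=\int_0^\rho\big(t^{p-N}\mu(B_t(y))\big)^{\frac1{p-1}}\frac{dt}t$ and $c,C>0$ depend only on $N,p$.
\end{theorem}

By \eqref{WH}, the infima of $v$ on two balls joined by a Harnack chain of bounded length are comparable.

Let $F(t)=\int_0^tf$ and
\[
\T(u)=\Big(\frac1p|\nabla u|^p-KF(u)\Big)I-a(\nabla u)\otimes\nabla u .
\]
By \cite{DMS}, a solution of \eqref{P} satisfies the Pohozaev identity
\begin{equation}\label{Poh}
\int_\Omega\T(u):DX=\int_\Omega F(u)\nabla K\cdot X-\frac{p-1}p\int_{\partial\Omega}|\nabla u|^p\,X\cdot\nu
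\end{equation}
for every Lipschitz vector field $X$. Finally, positive $C^1$ solutions of $-\Delta_pv=v^q$ belong to $W^{2,1}_{loc}$ (see \cite{DS,Sc1}), and they are analytic where $\nabla v\ne0$.

Let $\K_\Lambda=\{K\in\K:\|K\|_{C^2}\le\Lambda,\ K\ge1/\Lambda\}$. In the next three statements $u$ is a solution of \eqref{P} with $K\in\K_\Lambda$. The constants depend only on $N,p,q,\Omega,\Lambda$ and on the numbers $C_\e$ in
\begin{equation}\label{fe}
|f(t)-t^q|\le\e t^q+C_\e\qquad(t\ge0,\ \e>0).
\end{equation}
We put
\[
m(x,r)=r+\inf_{B_r(x)}u,\qquad \theta(x,r)=r^p\,m(x,r)^{q-p+1}.
\]

\begin{proposition}[Harnack inequality for the energy]\label{H}
There is $r_0\in(0,1]$ such that, if $r\le r_0$ and $B_{20r}(x)\subset\Omega$, then
\[
m(x,r)\le Cr^{-\gamma},\qquad \int_{B_r(x)}\big(|\nabla u|^p+u^{q+1}\big)\le Cr^{N-p}m(x,r)^p .
\]
\end{proposition}

\begin{proof}
Write $m=m(x,r)$, $\theta=\theta(x,r)$ and $v(y)=u(x+ry)/m$. Then $\inf_{B_1}v\le1$ and
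\[
-\Delta_pv=g:=r^pm^{1-p}K f(mv)\quad\text{in }B_{20}.
\]
The lower bound in \eqref{KM} gives $\int_{B_4}g\le C$. If $m$ is larger than a suitable constant, then $g\ge c\theta$ in $B_1$. Hence in any case $\theta\le C$, which is the first assertion. Since $r\le m$, we also have $g\le C(r+\theta v^q)$. It remains to bound $E(1)$, where
\[
E(t)=1+\int_{B_t}\big(|\nabla v|^p+\theta v^{q+1}\big).
\]
Fix $1\le t_1<t_2\le2$ and set $d=t_2-t_1$, $E=E(t_2)$.

\step{1}{There are a set $\mathcal R\subset(t_1,t_1+d/2)$ with $|\mathcal R|\ge d/4$ and a number $M\ge1$ with $M^{q+1}\le Cd^{-C}E^{1/2}$, such that $v(y)\le M$ if $|y|\in\mathcal R$.}
We have $\int_{B_{t_2}}g^{1+1/q}\le CE$. By the one dimensional maximal inequality there is a set $\mathcal R$ of the required measure such that, for $t\in\mathcal R$ and $\rho\le d/2$,
\[
\int_{||y|-t|<\rho}g\le \frac{C\rho}d,\qquad \int_{||y|-t|<\rho}g^{1+1/q}\le\frac{CE\rho}d .
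\]
If $|y|\in\mathcal R$, H\"older's inequality gives
\[
\int_{B_\rho(y)}g\le\frac{C\rho}d\min\Big\{1,(E^q\rho^{N-1})^{\frac1{q+1}}\Big\}\le\frac{C\rho}d(E^q\rho^{N-1})^{\vartheta},\qquad \vartheta=\frac{p-1}{2q(q+1)} .
\]
Since $p\ge N-1$, the exponent $p-N+1+(N-1)\vartheta$ is positive. For $d/2\le\rho\le2$ we use $\int_{B_4}g\le C$. We obtain $\mathbf W(y,2)\le Cd^{-C}E^{1/(2q+2)}$. As $\inf_{B_1(y)}v\le C$ by \eqref{WH}, the claim follows from \eqref{KM}.

\step{2}{$E(t_1)\le Cd^{-C}E(t_2)^{1/2}$.}
Let $\eta(y)=|\mathcal R\cap(|y|,\infty)|/|\mathcal R|$. Then $\eta=1$ in $B_{t_1}$, $|\nabla\eta|\le4/d$, and $\nabla\eta=0$ a.e.\ in $\{v>M\}$. Testing the equation with $(M-v)^+$ times a fixed cut-off, we get $\int_{B_2\cap\{v\le M\}}|\nabla v|^p\le CM^p$.

Put $G=r^pm^{-p}F(mv)$. We use the rescaled identity \eqref{Poh} with $X=\eta y$, and we test the equation with $\eta v$. All the terms containing $\nabla\eta$ are $O(M^{q+1}/d)$, so
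\begin{align*}
\int\eta\Big(\frac{N-p}p|\nabla v|^p-(NK+O(r))G\Big)&=O(M^{q+1}/d),\\
\int\eta\big(|\nabla v|^p-vg\big)&=O(M^{q+1}/d).
\end{align*}
Since $\frac{N-p}p>\frac N{q+1}$, by \eqref{fe} and $r\le m$ we have, for $r_0$ small,
\[
\frac{N-p}p\,vg-(NK+O(r))G\ge c\,\theta v^{q+1}-C .
\]
The two identities now bound first $\int\eta\,\theta v^{q+1}$, and then $\int\eta|\nabla v|^p$, by $CM^{q+1}/d$. This proves the step.

Thus $E(t_1)\le\frac12E(t_2)+C(t_2-t_1)^{-C}$. As $E(2)<\infty$, the usual iteration lemma \cite[Lemma 6.1]{Gi} gives $E(1)\le C$.
\end{proof}

\begin{lemma}\label{eps}
There is $\e_1\in(0,r_0]$ such that, if $B_{21r}(x)\subset\Omega$ and $r+\theta(x,r)\le\e_1$, then
\[
\sup_{B_r(x)}u+r|\nabla u(x)|\le C\,m(x,r).
\]
\end{lemma}

\begin{proof}
We keep the previous notation. By Proposition \ref{H} and H\"older's inequality,
\begin{equation}\label{mass}
\int_{B_1}g\le C\big(r+\theta^{\frac1{q+1}}\big).
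\end{equation}
Let $h$ be the $p$-harmonic function in $B_1$ with the boundary values of $v$. Then $0\le h\le v$, so $h\le C_1$ in $B_{1/2}$ by Harnack's inequality. Test the difference of the two equations with $\min\{v-h,1\}$. Since $v$ and $h$ have bounded energy, \eqref{mono} and \eqref{mass} show that this function is as small as we wish in $W^{1,p}_0(B_1)$ if $\e_1$ is small. Hence, given $\lambda\in(0,1/2)$, for small $\e_1$ we have $\inf_{B_\lambda}v\le C_1+1$, and so
\[
m(x,\lambda r)\le(C_1+2)\,m(x,r).
\]
Fix $\lambda$ with $\lambda^{p-1}(C_1+2)^{q-p+1}\le1$. Then $\theta(x,\lambda r)\le\lambda\theta(x,r)$, and by iteration $\theta(x,\rho)\le C\e_1\rho/r$ for $\rho\le r$. We use \eqref{mass} at every scale $\rho\le r$, together with $m(x,\rho)\le r+u(x)$. By \eqref{KM},
\[
u(x)\le Cm(x,r)+C(r+u(x))\int_0^r\Big(\rho+(\e_1\rho/r)^{\frac1{q+1}}\Big)^{\frac1{p-1}}\frac{d\rho}\rho .
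\]
For small $\e_1$ this gives $u(x)\le Cm(x,r)$. If $y\in B_r(x)$, then $m(y,r)\le Cm(x,r)$, so the same argument applies at $y$ after decreasing $\e_1$. The gradient bound follows from the interior $C^{1,\alpha}$ estimate for $v$.
\end{proof}

\begin{proposition}\label{global}
Let $\delta(x)=\operatorname{dist}(x,\partial\Omega)$. There are $\delta_1>0$ and $\bar q>q+1$ such that $u\le C$ in $\{\delta\le\delta_1\}$, and
\begin{gather}
|\nabla u|^p\le C(1+u)^{q+1}\quad\text{in }\Omega,\label{grad}\\
\int_{\Omega\cap B_r(x)}(1+u)^{\bar q}\le Cr^{N-\gamma\bar q}\qquad(x\in\Omega,\ r\le1).\label{high}
\end{gather}
\end{proposition}

\begin{proof}
Let $E=\int_\Omega(|\nabla u|^p+u^{q+1})$ and $P=\int_{\partial\Omega}(1+|\nabla u|^p)$. By \eqref{Poh}, with $X$ an extension of $\nu$, we have $P\le C(1+E)$.

Let $\delta=\delta(x)$ be small, $r=\delta/21$ and $z\in\partial\Omega\cap B_{2\delta}(x)$. By \eqref{WH}, $u\ge c\inf_{B_r(x)}u$ in $B_{\delta/2}(z-\delta\nu(z))$. Comparison with a radial $p$-harmonic function in $B_\delta(z-\delta\nu(z))$ gives $\inf_{B_r(x)}u\le C\delta|\nabla u(z)|$. Averaging in $z$ we find
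\begin{equation}\label{hopf}
m(x,r)^p\le C\delta^{p-N+1}\int_{\partial\Omega\cap B_{2\delta}(x)}(1+|\nabla u|^p).
\end{equation}
By Proposition \ref{H}, the energy in $B_r(x)$ is at most $C\delta$ times the last integral. Summing over a Whitney covering, the energy in $\{\delta\le t\}$ is at most $CtP$ for small $t$. The energy in $\{\delta\ge t\}$ is at most a constant $C(t)$, again by Proposition \ref{H}. Hence $E\le Ct(1+E)+C(t)$, and $E+P\le C$.

Since $p\ge N-1$, \eqref{hopf} now gives $m(x,r)\le C$. Lemma \ref{eps} therefore applies if $\delta(x)\le\delta_1$, and it yields $u(x)\le C$. Then \eqref{grad} holds in $\{\delta\le\delta_1/2\}$ by \cite{Li}. At the other points it follows from Lemma \ref{eps} with $r=c(1+u(x))^{-1/\gamma}$, because $p(1+1/\gamma)=q+1$.

Finally, if $r\le\e_1/2$ and $B_{21r}(x)\subset\Omega$, then
\[
r^{-N}\int_{B_r(x)}(1+u)^{q+1}\le C\inf_{B_r(x)}(1+u)^{q+1}\le Cr^{-\gamma(q+1)}.
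\]
The first inequality comes from Lemma \ref{eps} if $\theta(x,r)\le\e_1/2$, and from Proposition \ref{H} otherwise. Gehring's lemma \cite[Chapter 6]{Gi} and the bound near $\partial\Omega$ give \eqref{high}.
\end{proof}

Inequality \eqref{grad} says that the functions $(1+u)^{-1/\gamma}$ are uniformly Lipschitz. This suggests the following definition.

\begin{definition}
On the pairs $(K,u)$, with $K\in\K$ and $u:\overline\Omega\to[0,\infty]$ continuous, we use the distance
\[
\|K-\tilde K\|_{C^2}+\|(1+u)^{-1/\gamma}-(1+\tilde u)^{-1/\gamma}\|_\infty .
\]
We denote by $\Ss$ the closure of the set of pairs that solve \eqref{P}, and we put $\Sigma_u=\{u=\infty\}$.
\end{definition}

\begin{remark}\label{limits}
The space $\Ss$ is separable. By the Arzel\`a--Ascoli theorem the projection $\Ss\to\K$ is proper, and so it is a closed map.

If $(K_j,u_j)\to(K,u)$ in $\Ss$, then $u_j\to u$ in $C^1_{loc}(\overline\Omega\setminus\Sigma_u)$. By Proposition \ref{global}, $\Sigma_u$ is a compact null subset of $\Omega$, and $|\nabla u_j|^p+u_j^{q+1}$ is equi-integrable. Hence $u_j\to u$ strongly in $W^{1,p}_0\cap L^{q+1}$. Every pair in $\Ss$ therefore satisfies the equation weakly, the estimates of Proposition \ref{global}, and \eqref{Poh} for compactly supported $X$.

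Moreover $u\not\equiv0$. This is clear if $f(0)>0$. If $f(t)=o(t^{p-1})$, it follows from the estimate $\|u\|_\infty^{p-1}\le C\|f(u)\|_\infty$ for solutions. Thus $u>0$ in $\Omega$ by \eqref{WH}, and $\nabla u\ne0$ on $\partial\Omega$ by Hopf's lemma \cite{Va}.
\end{remark}

\section{Symmetry of the singularities}\label{sym}

\begin{theorem}\label{cone}
Let $v:\R^N\to(0,\infty]$ be such that $v(0)=\infty$, $v^{-1/\gamma}$ is Lipschitz and
\begin{equation}\label{morrey}
\int_{B_R(y)}v^{q+1}\le CR^\kappa\qquad\text{for all }y\in\R^N,\ R>0 .
\end{equation}
Assume that $v\in W^{1,p}_{loc}(\R^N)$ and that, in the sense of distributions, $-\Delta_pv=v^q$ and $\dv\T(v)=0$, where $\T$ is formed with $K=1$ and $f(t)=t^q$. Then $v=\U$.
\end{theorem}

We need an inequality that does not involve the equation. Write $x=(x_1,x')$ and let $w\in C^1_c(\R^N)$. If $w(x)>0$ and $\partial_1w(x)\ne0$, then $x$ is an endpoint of exactly one component of $\{w>w(x)\}\cap(x+\R e_1)$. We call $x^*$ the other endpoint and we set $\mathbf c(x)=(x_1+x_1^*)/2$. By Sard's theorem in one variable, for a.e.\ such $x$ the number $w(x)$ is a regular value of $w(\cdot,x')$. In particular $\partial_1w(x^*)\ne0$.

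For $\xi=(\xi_1,\xi')$ put
\[
B(\xi)=\Big(|\xi|^{p-2}\xi',\ \frac{p-1}p|\xi|^p\Big),\qquad \pi(\xi)=\frac{(-\xi',1)}{|\xi_1|}\quad(\xi_1\neq0).
\]
Then $B(\xi)=-D\Phi(\pi(\xi))$, where $\Phi(z',z_N)=\frac1p(1+|z'|^2)^{p/2}z_N^{1-p}$ is strictly convex in $\{z_N>0\}$. Hence
\[
\mathcal W(x)=\tfrac12\big(B(\nabla w(x^*))-B(\nabla w(x))\big)\cdot\big(\pi(\nabla w(x))-\pi(\nabla w(x^*))\big)
\]
is nonnegative. It vanishes only if $\nabla w(x^*)$ is the reflection of $\nabla w(x)$ across $e_1^\perp$.

\begin{lemma}\label{slide}
Let $w\in C^1_c(\R^N)\cap W^{2,1}(\R^N)$, $0\le\chi\in C^1_c((0,\infty))$ and $g=\arctan$. Then
\begin{multline}\label{slideeq}
\int_{\{\partial_1w>0\}}\chi(w)\,g'(\mathbf c)\,\mathcal W\,\partial_1w\\
\le\int_{\{\partial_1w\ne0\}}g(\mathbf c)\,\partial_1w\,\Big(\chi(w)\Delta_pw+\frac{p-1}p\chi'(w)|\nabla w|^p\Big).
\end{multline}
\end{lemma}

\begin{proof}
Take $t_0>0$ with $\operatorname{supp}\chi\subset(t_0,\infty)$ and an open cube $Q\supset\operatorname{supp}w$. We approximate $w$ in $C^1(\overline Q)\cap W^{2,1}(Q)$ by polynomials. These are smaller than $t_0$ on $\partial Q$, and we consider them only in $Q$. The expression $\partial_1w\,\Delta_pw$ is linear in $D^2w$, with coefficients that are continuous in $\nabla w$ and vanish where $\partial_1w=0$. So it converges in $L^1$. The points $x^*$ converge whenever $w(x)>t_0$ is a regular value of $w(\cdot,x')$. By dominated convergence and Fatou's lemma, it is enough to prove \eqref{slideeq} for such a polynomial, which we still call $w$.

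For $\zeta=(x',t)$ with $t>t_0$, the set $\{w(\cdot,x')>t\}$ consists of a bounded number of intervals $(y_-,y_+)$, with midpoints $\mathbf c$. The subscripts $\pm$ denote evaluation at $(y_\pm,x')$. Summing over the intervals, we define the bounded vector field
\[
J(\zeta)=\sum g(\mathbf c)\big(B(\nabla w)_+-B(\nabla w)_-\big).
\]
Let $\Gamma$ be the set of the $\zeta$ for which $t$ is a critical value of $w(\cdot,x')$. Off $\Gamma$ the endpoints are smooth and $\nabla_\zeta y_\pm=\mp\pi(\nabla w)_\pm$. The chain rule, with the identity $\frac{p-1}p\partial_1|\nabla w|^p=\nabla w\cdot\partial_1a(\nabla w)$, gives $\dv_\zeta B(\nabla w)_\pm=(\Delta_pw)_\pm$. Therefore
\begin{equation}\label{divJ}
\dv J=\sum g(\mathbf c)\big((\Delta_pw)_+-(\Delta_pw)_-\big)+\sum g'(\mathbf c)\,\mathcal W\qquad\text{off }\Gamma .
\end{equation}
By the area formula,
\begin{equation}\label{area}
\int\sum g(\mathbf c)(h_+-h_-)\,d\zeta=-\int_{\{w>t_0\}} g(\mathbf c)\,h\,\partial_1w\,dx
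\end{equation}
whenever $h\,\partial_1w$ is integrable. In particular the first sum in \eqref{divJ} is integrable.

The set $\Gamma$ is semialgebraic, with finite sections in the $t$ direction. So, outside a semialgebraic set $\Gamma'$ of dimension at most $N-2$, it is locally an analytic graph $t=\ell(x')$, and the roots of $w(\cdot,x')=\ell(x')$ are analytic in $x'$ with constant multiplicities. Differentiating this equation, we see that $\nabla w=(0,\nabla\ell)$ at a multiple root. By Young's inequality
\[
\Psi(\xi):=B(\xi)\cdot(-\nabla\ell,1)+\tfrac1p|\nabla\ell|^p\ge0,\qquad \Psi((0,\nabla\ell))=0 .
\]
As $\zeta$ approaches the graph from below, the intervals converge to the components of $\{w(\cdot,x')\ge\ell\}$. From above, they converge to the components of $\{w(\cdot,x')>\ell\}$. A component of the first kind that is a single point gives no contribution to $J$. Any other one, say $[y_-,y_+]$ with midpoint $\mathbf c$, is divided by multiple roots into components of the second kind. The first and the last of these have midpoints $\mathbf c_-\le\mathbf c\le\mathbf c_+$. Its contribution to the upward jump of $J\cdot(-\nabla\ell,1)$ is thus
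\[
\big(g(\mathbf c_+)-g(\mathbf c)\big)\Psi(\nabla w)_++\big(g(\mathbf c)-g(\mathbf c_-)\big)\Psi(\nabla w)_-\ge0 .
\]
Hence, off $\Gamma'$, the distribution $\dv J$ is at least the right hand side of \eqref{divJ}. This remains true across $\Gamma'$, because $J$ is bounded and $\Gamma'$ has codimension at least two. Testing with $\chi(t)$ and using the area formula we get \eqref{slideeq}.
\end{proof}

\begin{proof}[\underline{Proof of Theorem \ref{cone}}]
The function $v$ is locally in $C^1\cap W^{2,1}$ off $\Sigma=\{v=\infty\}$, and $|\nabla v|\le Cv^{1+1/\gamma}$.

\step{1}{The components of $\{v>t\}$ have diameter at most $Ct^{-1/\gamma}$, and $\mathcal H^1(\Sigma)=0$.}
Let $\e\in(0,1)$. If $v(z)\ge(\e R)^{-\gamma}$, the Lipschitz bound gives $\int_{B_{\e R/2}(z)}v^{q+1}\ge c(\e R)^\kappa$. By \eqref{morrey}, the set $B_{2R}(y)\cap\{v\ge(\e R)^{-\gamma}\}$ is covered by $C\e^{-\kappa}$ balls of radius $\e R$. Since $\kappa<1$, we get $\mathcal H^1(\Sigma)=0$. For the same reason, for a fixed small $\e$ this set misses a sphere $\partial B_{R'}(y)$ with $R<R'<2R$. Now choose $R$ so that $(\e R)^{-\gamma}=t$.

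\medskip
We call $(x,y)$ a \emph{transversal pair} if $x\ne y$, $v(x)=v(y)<\infty$, $v>v(x)$ on the open segment joining the two points, and $(y-x)\cdot\nabla v\ne0$ at both of them. Such pairs exist: take a line that misses $\Sigma$, and use Step 1 and Sard's theorem on it. Two points on a common level that are close to a transversal pair form a transversal pair.

\step{2}{For a transversal pair, $\nabla v(y)$ is the reflection of $\nabla v(x)$ across $(y-x)^\perp$.}
We may assume that $y-x$ is a positive multiple of $e_1$. Let $t$ be small and $M$ be large, and let $D$ be the component of $\{v>t\}$ that contains $x$. Take a smooth nondecreasing function $\Theta$ that vanishes on $[0,3t/2]$, is the identity near $[2t,2M]$ and is constant on $[3M,\infty]$. Take $0\le\chi\le1$ supported in $[2t,2M]$, with $\chi=1$ on $[3t,M]$ and $|\chi'(s)|\le C/s$. We apply Lemma \ref{slide} to $w=\Theta(v)\mathbf 1_D$.

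The term $\chi(w)\Delta_pw=-\chi(w)w^q$ is a function of $w$, so it gives no contribution by \eqref{area}. The layer $\{2t<w<3t\}$ contributes at most
\[
Ct^{1/\gamma}\int_D|\nabla v|^p\le Ct^{(1-\kappa)/\gamma}.
\]
For the layer $\{M<w<2M\}$, let $D_i$ be the finitely many components of $D\cap\{v>M/2\}$ that meet it. Testing $\dv\T(v)=0$ with $(1-\chi(v))\mathbf 1_{D_i}e_1$, we find
\[
\int_{D_i}\chi'(v)|\nabla v|^p\,\partial_1v=0,
\]
because the term containing $F(v)$ is an exact derivative. So we may subtract a constant from $g(\mathbf c)$ in each $D_i$. By Step 1 the oscillation of $g(\mathbf c)$ there is at most $CM^{-1/\gamma}$, while $|\chi'(v)||\nabla v|\le CM^{1/\gamma}$. Hence this layer contributes at most $C\int_{D\cap\{v>M\}}|\nabla v|^p$.

Letting $M\to\infty$ and then $t\to0$, we obtain $\mathcal W=0$ a.e.\ near $x$. Since $\mathcal W$ is continuous there, $\mathcal W(x)=0$.

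\step{3}{$v$ is radial and decreasing about the origin.}
Fix a transversal pair $(x,y_0)$ and let $n=\nabla v/|\nabla v|$. For $y$ near $y_0$ with $v(y)=v(x)$, Step 2 gives
\[
n(y)=n(x)-2\varphi(y)(y-x),\qquad\text{where }\varphi(y)=\frac{n(x)\cdot(y-x)}{|y-x|^2}>0 .
\]
This says that $\nabla\varphi(y)=n(y)/|y-x|^2$. So $\varphi$ is constant on the level set near $y_0$, which is therefore a piece of a sphere, and $n$ points towards its center $x_0$. Step 2, used on the nearby levels, also shows that $|\nabla v|$ is a function of $v$ near $y_0$. Thus the nearby level sets are parallel, and $v=V(|y-x_0|)$ near $y_0$, with $V'<0$.

Continue $V$ as a solution of
\[
(r^{N-1}|V'|^{p-1})'=r^{N-1}V^q
\]
to the maximal interval $(r_1,r_2)$ on which $V>0>V'$. Since $v$ is analytic wherever it is finite and $\nabla v\ne0$, the interior of $\{v=V\}$ is open and closed in the annulus $\{r_1<|y-x_0|<r_2\}$. So $v=V$ there. As $v$ is locally bounded away from zero and $r^{N-1}|V'|^{p-1}$ increases, we have $r_2=\infty$. If $r_1>0$, then $V$ and $V'$ are bounded near $r_1$, and maximality forces $V'(r_1)=0$. The equation then gives $\int_{B_{r_1}(x_0)}v^q=0$, which is absurd. Hence $r_1=0$, and $x_0=0$ because $v(0)=\infty$.

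\step{4}{$v=\U$.}
As functions of $s=\log r$, the quantities $Y=r^\gamma V$ and $Z=(r^{\gamma+1}|V'|)^{p-1}$ satisfy
\[
\dot Y=\gamma Y-Z^{\frac1{p-1}},\qquad \dot Z=Y^q-\beta Z .
\]
The Lipschitz bound and \eqref{morrey} give $c\le Y\le C$ and $Z\le C$. Integrating the equation for $V$ gives $Z\ge c$. Along the orbit,
\begin{multline*}
\frac d{ds}\Big(\frac{Y^{q+1}}{q+1}+\frac{p-1}pZ^{\frac p{p-1}}-\gamma YZ-\frac{\kappa\gamma^{p-1}}pY^p\Big)\\
=\kappa\big(Z-(\gamma Y)^{p-1}\big)\big(\gamma Y-Z^{\frac1{p-1}}\big)\le0,
\end{multline*}
with equality only if $\dot Y=0$. By LaSalle's principle, both limit sets reduce to the only positive equilibrium, at which $Y=c_*$. The monotone quantity then has the same limit at $\pm\infty$, so $Y\equiv c_*$.
\end{proof}

\begin{proof}[\underline{Proof of Theorem \ref{structure}}]
By Remark \ref{limits}, a subsequence converges to a pair $(K,u)\in\Ss$ in the stated senses, with $\Sigma=\Sigma_u$. It is bounded in $L^\infty$ exactly when $\Sigma=\emptyset$. It remains to study a pair $(K,u)\in\Ss$ near a point $x_0\in\Sigma_u$.

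Let $v_r(y)=r^\gamma u(x_0+ry)$. The functions $(r^\gamma+v_r)^{-1/\gamma}$ are uniformly Lipschitz and vanish at $0$. Along a subsequence of any sequence $r\to0$ they converge locally uniformly, to a function that we write as $v^{-1/\gamma}$. By \eqref{grad} and \eqref{high}, $v_r\to v$ strongly in $W^{1,p}_{loc}\cap L^{q+1}_{loc}$, and \eqref{morrey} holds. So we can pass to the limit in the equation and in \eqref{Poh}. Theorem \ref{cone} gives $K(x_0)^{\gamma/p}v=\U$. Hence
\begin{equation}\label{tangent}
r^\gamma u(x_0+r\,\cdot)\to K(x_0)^{-\gamma/p}\,\U\quad\text{in }C^1_{loc}(\R^N\setminus\{0\})\quad\text{as }r\to0 .
\end{equation}
In particular the points of the compact set $\Sigma_u$ are isolated.
\end{proof}

\section{A Lipschitz finite dimensional reduction}\label{red}
The linearized operator at $\U$ is $\mathcal Lh=\dv(Da(\nabla\U)\nabla h)+q\U^{q-1}h$. If $h=|y|^{-\gamma}z(s,y/|y|)$ with $s=\log|y|$, then $|y|^{\gamma q}\mathcal Lh$ is a positive constant times
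\[
\mathcal L_0z=(p-1)(z_{ss}+\kappa z_s)+\Delta_{S^{N-1}}z+p\beta z .
\]
On spherical harmonics of degree $l$, its characteristic polynomial is
\[
P_l(\mu)=(p-1)\mu(\mu+\kappa)+p\beta-l(l+N-2).
\]
By \eqref{exps} we have the following.
\begin{itemize}
\item[-] Both roots of $P_0$ have negative real part.
\item[-] The roots of $P_1$ are $-1$ and $1-\kappa>0$. The first one corresponds to $\nabla\U$.
\item[-] For $l\ge2$, one root of $P_l$ is smaller than $-1$ and the other one is positive.
\end{itemize}
The first fact is the reason why a singular point costs one condition. We fix $\sigma\in(0,\kappa)$ such that no root has real part in $[-\sigma,0]$. Then $|P_l(-\sigma+it)|\ge c(1+t^2+l^2)$ for $t\in\R$, and the Fourier transform gives
\begin{equation}\label{fourier}
\|e^{\sigma s}z\|_{H^1(\R\times S^{N-1})}\le C\|e^{\sigma s}\mathcal L_0z\|_{H^{-1}(\R\times S^{N-1})}
\end{equation}
whenever the left hand side is finite.

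Let $A(t_1,t_2)=\{t_1<|y|<t_2\}$. Let $h_0$ be the radial solution of $\mathcal Lh_0=0$ with $h_0(1)=0$ and $h_0'(1)=-1$. We fix a nonzero radial function $0\le\psi\in C_c^\infty(A(3/4,1))$, supported where $h_0>0$. We also fix a smooth cut-off $\eta$ with $\eta=0$ in $B_{1/4}$ and $\eta=1$ outside $B_{1/2}$.

\begin{definition}
A pair $(K,u)\in\Ss$ is $(\e,r)$-conical at $x_0\in\Sigma_u$ if $B_{4r}(x_0)\subset\Omega$ and the function $R(y)=u(x_0+y)-K(x_0)^{-\gamma/p}\U(y)$ satisfies
\[
|y|^\gamma|R(y)|+|y|^{\gamma+1}|\nabla R(y)|\le\e\qquad\text{for }0<|y|<4r .
\]
\end{definition}

By \eqref{tangent}, given $\e$, this holds for all small $r$. For fixed $x_0$ and $r$ we use the rescaled quantities
\[
v(y)=r^\gamma u(x_0+ry),\qquad H(y)=K(x_0+ry),\qquad f_r(t)=r^{\gamma q}f(r^{-\gamma}t),
\]
so that $-\Delta_pv=Hf_r(v)$.

\begin{lemma}\label{local}
For every $\Lambda$ there are $\e_\Lambda,r_\Lambda,C>0$ with the following property. Let $r\le r_\Lambda$, and let $(K,u),(\tilde K,\tilde u)\in\Ss$, with $K,\tilde K\in\K_\Lambda$, be $(\e_\Lambda,r)$-conical at $x_0+r\xi$ and $x_0+r\tilde\xi$ respectively, where $|\xi|,|\tilde\xi|\le\e_\Lambda$. Suppose that $H-\tilde H=\tau\psi$ in $B_1$ for some $\tau\in\R$. Set $w=v-\tilde v$ and
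\[
Q=\int_{B_1}\Big[\big(a(\nabla v)-a(\nabla\tilde v)\big)\cdot\nabla(\eta^2w)-\big(Hf_r(v)-\tilde Hf_r(\tilde v)\big)\eta^2w\Big].
\]
Then
\[
\tau^2\le Q+C\int_{\partial B_1}w^2 .
\]
\end{lemma}

\begin{proof}
Put $\mathbf n=\|w\|_{L^2(A(1/4,1))}+|\tau|+|\xi-\tilde\xi|$. We prove the inequality with $\mathbf n^2$ in place of $\tau^2$. If it fails, there is a sequence of such configurations, with $\e\to0$ and $r\to0$, along which
\[
Q+j\int_{\partial B_1}w^2<\mathbf n^2,\qquad j\to\infty .
\]
We omit the index $j$. Note that $\mathbf n>0$. We have $|\nabla H|\le\Lambda r$ and $|D^2H|\le\Lambda r^2$, and the same holds for $\tilde H$. So we may assume that $H$ and $\tilde H$ tend to the same constant. We take this constant to be $1$, since another value only multiplies $\U$ and $\mathcal L$ by positive factors.

In $A(1/4,1)$ both gradients are close to $\nabla\U\ne0$. So \eqref{mono} and Young's inequality give $Q\ge c\int_{A(1/2,1)}|\nabla w|^2-C\mathbf n^2$. Therefore $w/\mathbf n$ is bounded in $H^1(A(1/2,1))$, and its trace on $\partial B_1$ tends to zero.

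\step{1}{Passage to the limit.}
We center each solution at its own singular point. Let $v^\circ(y)=v(\xi+y)$, $\tilde v^\circ(y)=\tilde v(\tilde\xi+y)$ and
\[
h=v^\circ-\tilde v^\circ=|y|^{-\gamma}z .
\]
Since $H=\tilde H$ in $B_{3/4}$, in $B_{2/3}\setminus\{0\}$ we have
\[
\dv(\bar A\nabla h)+\bar Vh=O\big(r|\xi-\tilde\xi|\,|y|^{-\gamma q}\big),
\]
where $\bar A=\int_0^1Da(\nabla\tilde v^\circ+t\nabla h)\,dt$ and $\bar V=H(\xi+y)\int_0^1f_r'(\tilde v^\circ+th)\,dt$. By the conical condition and \eqref{f}, these coefficients differ from those of $\mathcal L$ by a relative error $o(1)$, uniformly in $y$. On the cylinder, the operator is thus $\mathcal L_0$ plus an operator in divergence form whose coefficients tend to zero uniformly.

The function $z$ and its gradient on the cylinder are bounded. So we may apply \eqref{fourier} to $z$ times a cut-off that equals $1$ for $|y|\le0.5$ and $0$ for $|y|\ge0.55$. The perturbation is absorbed in the left hand side. The terms coming from the cut-off are at most $C\mathbf n$ by Caccioppoli's inequality, because $\|h\|_{L^2(A(0.4,0.6))}\le C\mathbf n$. Hence
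\begin{equation}\label{zbound}
\|e^{\sigma s}z\|_{H^1(\{|y|<1/2\})}\le C\mathbf n ,
\end{equation}
where the norm is taken on the cylinder.

By interior estimates we can pass to a subsequence along which $\tau/\mathbf n\to\bar\tau$, $(\xi-\tilde\xi)/\mathbf n\to b$, $h/\mathbf n\to\bar h$ in $C^1_{loc}(B_{1/2}\setminus\{0\})$, and $w/\mathbf n\to\bar w$ in $L^2_{loc}(\overline B_1\setminus\{0\})$. The limits satisfy
\begin{gather*}
-\mathcal L\bar w=\bar\tau\psi\,\U^q\ \text{ in }B_1\setminus\{0\},\qquad \bar w=0\ \text{ on }\partial B_1,\\
\bar w=\bar h-b\cdot\nabla\U\ \text{ in }B_{1/2}\setminus\{0\},\qquad \|\bar w\|_{L^2(A(1/4,1))}+|\bar\tau|+|b|=1 .
\end{gather*}
By \eqref{zbound}, the expansion of $\bar h$ in spherical harmonics contains only the positive roots of the $P_l$. So its radial part vanishes, and its part of degree one is $|y|^{1-\kappa-\gamma}\,b'\cdot y/|y|$ for some $b'\in\R^N$.

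\step{2}{$b'=0$.}
Let $\varphi\in C_c^\infty(B_{1/2})$ be equal to $1$ in $B_{1/4}$, and let $F_r(t)=\int_0^tf_r$. By \eqref{Poh},
\[
\int\T(v^\circ)\nabla\varphi=\int\varphi\,F_r(v^\circ)\,\nabla H(\xi+y),
\]
and similarly for $\tilde v^\circ$. By \eqref{zbound} and $\sigma<\kappa$, the two right hand sides differ by at most
\[
Cr\int_{B_{1/2}}|y|^{\kappa-N}|z|\,dy+Cr^2|\xi-\tilde\xi|=o(\mathbf n).
\]
We subtract the two identities and divide by $\mathbf n$. In the limit,
\[
\frac d{dt}\Big|_{t=0}\int\T(\U+t\bar h)\nabla\varphi=0 .
\]
Here we may replace $\bar h$ by a smooth function $\hat h$ that equals $\bar h$ outside $B_{1/8}$ and vanishes near $0$. For a smooth positive function $\phi$ without critical points we have $\dv\T(\phi)=-(\Delta_p\phi+\phi^q)\nabla\phi$. Since $\mathcal L\nabla\U=0$, Green's formula gives
\[
0=\int_{B_{1/4}}(\mathcal L\hat h)\,\nabla\U=(p-1)\int_{\partial B_{1/4}}|\nabla\U|^{p-2}\big(\nabla\U\,\partial_\nu\bar h-\bar h\,\partial_\nu\nabla\U\big).
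\]
Only the part of degree one of $\bar h$ contributes, and the result is a nonzero multiple of $(2-\kappa)b'$.

\step{3}{Conclusion.}
Each spherical harmonic component of $\bar w$ solves an ordinary differential equation in $(0,1)$ and vanishes at $1$. The components of degree $l\ge2$ are multiples of a single power of $|y|$, so they vanish. The part of degree one is $-b\cdot\nabla\U$, so $b=0$. Thus $\bar w$ is radial, and it vanishes near $0$ and on $\partial B_1$. Green's formula with $h_0$ gives $\bar\tau\int\psi\,\U^qh_0=0$. Hence $\bar\tau=0$, and then $\bar w=0$. This contradicts the normalization.
\end{proof}

For integers $\Lambda,M$ and rational $r\in(0,r_\Lambda]$, let $\Ss(\Lambda,r,M)$ be the set of the pairs $(K,u)\in\Ss$ such that $K\in\K_\Lambda$, the pair is $(\e_\Lambda,r)$-conical at every point of $\Sigma_u$, and $u\le M$ outside $\bigcup_{x\in\Sigma_u}B_r(x)$. These countably many sets are closed, and they cover $\Ss$ by \eqref{tangent}. In each of them the singular points are at mutual distance at least $4r$. Their number is locally constant, and they depend continuously on the pair.

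\begin{proposition}\label{lip}
Let $(K_0,u_0)\in\Ss(\Lambda,r,M)$ have the singular points $x_1,\dots,x_k$, with $k\ge0$, and let $\Omega'=\Omega\setminus\bigcup_i\overline{B_r(x_i)}$. There are a closed neighborhood $\Nn$ of $(K_0,u_0)$ in $\Ss(\Lambda,r,M)$, an integer $n\geq1$, a space $V\subset C_c^\infty(\Omega)$ of dimension $n+k$ and a bounded linear map $\ell:L^2(\Omega')\to\R^n$ such that
\begin{equation}\label{lipeq}
\|K-\tilde K\|_{C^2}+\|u-\tilde u\|_{L^2(\Omega')}\le C\,|\ell(u)-\ell(\tilde u)|
\end{equation}
for all $(K,u),(\tilde K,\tilde u)\in\Nn$ with $K-\tilde K\in V$.
\end{proposition}

\begin{proof}
We shrink $\Nn$ several times, so that $u$ and $\tilde u$ are as close to $u_0$ in $C^1(\overline{\Omega'})$ as we need. The gradient of $u_0$ does not vanish on $\partial\Omega'$. So the critical set $Z$ of $u_0$ in $\Omega'$ is compact. Set $w=u-\tilde u$ and
\[
\omega=(|\nabla u|+|\nabla\tilde u|)^{p-2},\qquad \mathcal D=\int_{\Omega'}\omega|\nabla w|^2,\qquad \mathcal I=\int_{\Omega'}w^2+\int_{\partial\Omega'}w^2 .
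\]
The integrand of $\mathcal D$ is understood to be zero where both gradients vanish. The space $V$ will be spanned by the $k$ functions $\psi((x-x_i)/r)$ and by linearly independent functions $\phi_1,\dots,\phi_n\in C_c^\infty(\Omega'\setminus Z)$, to be chosen. We write
\[
K-\tilde K=\sum_{i=1}^k\tau_i\,\psi\Big(\frac{x-x_i}r\Big)+\sum_{j=1}^nt_j\phi_j .
\]

\step{1}{The energy inequality.}
We test the difference of the two equations with the function that equals $w$ in $\Omega'$ and $\eta^2((x-x_i)/r)\,w$ in $B_r(x_i)$. Each ball contributes $r^\kappa Q$, with $Q$ as in Lemma \ref{local}. That lemma and \eqref{mono} give
\begin{equation}\label{energy}
\mathcal D+\mathcal I+|\tau|^2\le C_1\mathcal I+C_1\sum_j|t_j|\,\Big|\int\phi_jf(\tilde u)\,w\Big|,
\end{equation}
where $C_1$ does not depend on the $\phi_j$.

\step{2}{There is a smooth open set $D\Subset\Omega'\setminus Z$ such that $C_1\mathcal I\le\frac14\mathcal D+C_2\int_Dw^2$.}
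Near $\partial\Omega'$ the weight $\omega$ is bounded below. Let $d(x)=\operatorname{dist}(x,\partial\Omega')$. Integration along the normals gives, for small $\e$,
\[
\int_{\partial\Omega'}w^2+\int_{\Omega'\cap\{d<\e\}}w^2\le C\e\,\mathcal D+\frac C\e\int_{\Omega'\cap\{\e\le d\le2\e\}}w^2 .
\]
Near $Z$ we use the positivity of the source, in the spirit of \cite{DS}. Let $0\le\chi\le1$ be a cut-off that equals $1$ near $Z$ and is supported in $\Omega'\cap\{|\nabla u_0|<\e\}$. On its support $Kf(u)\ge c>0$, with $c$ independent of $\e$, and $|\nabla u|^{2p-2}\le C\e^p\omega$ if $\Nn$ is small. We test the equation for $u$ with $\chi w^2$ and use Young's inequality:
\[
\int\chi w^2\le C\e^p\,\mathcal D+C\int|\nabla\chi|\,w^2 .
\]
The claim follows by taking $\e$ small and then $D$ large enough.

\step{3}{Choice of the $\phi_j$ and conclusion.}
In $D$ the gradients are bounded away from zero, so $\|w\|_{H^1(D)}^2\le C_3(\mathcal D+\mathcal I)$. Take a linearly independent sequence $\phi_j\in C_c^\infty(D)$ whose span is dense in $L^2(D)$, and set $\ell_j(w)=\int\phi_jf(u_0)\,w$. These functionals separate the points of $L^2(D)$. By Rellich's theorem there is $n$ such that, with $\ell=(\ell_1,\dots,\ell_n)$,
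\[
C_2\int_Dw^2\le\frac1{4C_3}\|w\|_{H^1(D)}^2+C|\ell(w)|^2\qquad\text{for all }w\in H^1(D).
\]
This fixes $V$. Next we test the difference of the equations with $\phi_1,\dots,\phi_n$. The matrix $\big(\int\phi_i\phi_jf(\tilde u)\big)$ is uniformly positive definite, so $|t|\le C\|w\|_{H^1(D)}$. Moreover
\[
\int\phi_jf(\tilde u)\,w=\ell_j(w)+o(1)\|w\|_{L^2(D)}
\]
as $\Nn$ shrinks. Inserting these facts and Step 2 in \eqref{energy}, we get
\[
\mathcal D+\mathcal I+|\tau|^2+|t|^2\le C|\ell(w)|^2,
\]
which proves \eqref{lipeq}.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{sharp}}\label{end}

\begin{proof}[\underline{Proof of Theorem \ref{main}}]
Define
\[
\mathcal E=\{K\in\K:\ (K,u)\in\Ss\text{ for some }u\text{ with }\Sigma_u\ne\emptyset\}.
\]
By Remark \ref{limits}, $\mathcal E$ is relatively closed, and the bound in $(i)$ holds near $K_0$ if and only if $K_0\notin\mathcal E$.

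By separability, each $\Ss(\Lambda,r,M)$ is covered by the relative interiors of countably many neighborhoods $\Nn$ as in Proposition \ref{lip}. We may assume that the number $k$ of singular points is constant on each of them. Fix one such $\Nn$ and any $K_1\in C^2(\overline\Omega)$. By \eqref{lipeq}, the rule
\[
\ell(u)\longmapsto K-K_1,\qquad (K,u)\in\Nn,\quad K\in K_1+V,
\]
defines a Lipschitz map $\Pi$ from a bounded subset of $\R^n$ into $V\simeq\R^{n+k}$.

\emph{Let $k\ge1$.} Then the image of $\Pi$ has Lebesgue measure zero in $V$. The projection of $\Nn$ to $\K$ is closed, and we have just seen that it meets every translate of $V$ in a null set. So it is shy, as is shown by the normalized Lebesgue measure on the unit ball of $V$. The set $\mathcal E$ is a countable union of such projections. Hence it is shy and, being closed, nowhere dense. This proves $(i)$.

\emph{Let $k=0$.} We apply the area formula to a Lipschitz extension of $\Pi$. It shows that almost every point of $V$ has finitely many preimages. Here $\Omega'=\Omega$, so by \eqref{lipeq} distinct solutions with the same coefficient have distinct values of $\ell$. Therefore the set
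\[
\mathcal F_\Nn=\{K:\ (K,u)\in\Nn\text{ for infinitely many }u\}
\]
meets every translate of $V$ in a null set. It is a Borel set, because the coefficients that have $i$ pairs in $\Nn$ at mutual distance at least $1/j$ form a closed set. So $\mathcal F_\Nn$ is shy.

Suppose now that $K\notin\mathcal E$ has infinitely many solutions. They are uniformly bounded, so they all lie in one set $\Ss(\Lambda,r,M)$, and they accumulate there at a pair without singular points. Hence $K$ belongs to one of the countably many sets $\mathcal F_\Nn$. This proves $(ii)$.
\end{proof}

\begin{proof}[\underline{Proof of Theorem \ref{sharp}}]
We consider the solutions of \eqref{P} with $K\equiv\lambda$. If $m$ is the infimum of a solution on a fixed small ball, the lower bound in \eqref{KM} gives $\lambda(1+m)^q\le Cm^{p-1}$. So there is $\bar\lambda$ such that no solution exists for $\lambda\ge\bar\lambda$.

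We claim that the solutions are uniformly bounded as $\lambda\to0$. Let $\e=\lambda^{\gamma/p}\le1$ and $v=\e u$, so that $-\Delta_pv=(\e+v)^q$. These nonlinearities satisfy \eqref{fe} uniformly. So the functions $(1+v)^{-1/\gamma}$ are uniformly Lipschitz, by Proposition \ref{global}. We may assume that $\Omega$ is star shaped about the origin. Then \eqref{Poh} with $X=x$ gives
\[
\frac{N-p}p\int_\Omega v(\e+v)^q\le\frac N{q+1}\int_\Omega(\e+v)^{q+1},
\]
and therefore $\|\e+v\|_{L^{q+1}}\le C\e$. By the Lipschitz bound, $v\to0$ uniformly as $\lambda\to0$. Thus
\[
-\Delta_pu=(\e+v)^{q-p+1}(1+u)^{p-1}=o(1)(1+u)^{p-1}.
\]
It follows that $\|u\|_\infty\le o(1)(1+\|u\|_\infty)$, which proves the claim.

The map $u\mapsto(-\Delta_p)^{-1}(\lambda(1+u^+)^q)$ is a compact homotopy in $C(\overline\Omega)$. It is the zero map for $\lambda=0$, and it has no fixed point for $\lambda=\bar\lambda$. By the invariance of the Leray--Schauder degree, its fixed points are not uniformly bounded. So there are solutions $u_j$, with coefficients $\lambda_j\to\lambda_*$, such that $\|u_j\|_\infty\to\infty$. By the claim $\lambda_*>0$. Hence $\lambda_*\in\mathcal E$, and Theorem \ref{structure} provides the singular solution.
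\end{proof}

\end{document}
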